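# Canonical Makanin–Razborov Diagrams over Free Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaligot and Sela associated with every finitely presented group a Makanin–Razborov diagram over free products, which depends on a choice of covers. We construct a diagram of strict resolutions that depends only on the group and a generating set. It exists whenever the group has any finite diagram, and we prove that this is the case for all groups of type $FP_2$. We also show that a limit group over free products has only finitely many maximal shortening quotients. Finally, we disprove the conjecture on ascending chains of homomorphisms that Jaligot and Sela proposed as a route to a canonical diagram.

---

The solutions of a system of equations over a free group can be described by a finite diagram. This goes back to Makanin [Ma] and Razborov [Ra], and was developed by Kharlampovich and Myasnikov [Kh-My] and by Sela [Se1]. Sela's diagram is canonical, in the sense that it is determined by the group of the system and a generating set. Berk [Be] showed that, in the presence of coefficients, it does depend on the generating set.

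A system in a finite set of unknowns $S$ is a presentation of a group $G$, and its solutions in $A*B$ are the homomorphisms $G\to A*B$. Jaligot and Sela [Ja-Se] studied these homomorphisms for all free products at once. For a finitely presented (f.p.) group they proved that there are finitely many maximal limit quotients, and extended these to a finite diagram. They left open whether a limit group over free products has finitely many maximal shortening quotients, and worked instead with arbitrarily chosen covers. As a result their diagram is not canonical, and neither are the diagrams built on it in [Se2]. Related work treats a fixed equationally Noetherian free product [Ca-Ka] and families of acylindrically hyperbolic groups [Gr-Hu].

In this paper we remove the choices and weaken the hypothesis of finite presentability.

- A limit group over free products has finitely many maximal shortening quotients (theorem 13).
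- A group of type $FP_2$ over any non-zero commutative ring has finitely many maximal limit quotients. More generally, so does any quotient of a f.p. group by a normal subgroup with no free quotient of infinite rank (theorem 15).
- A finitely generated (f.g.) group with finitely many maximal limit quotients has a canonical finite diagram of strict resolutions (theorem 19). No finite diagram can exist without this hypothesis.
- The conjecture at the end of [Ja-Se] is false, even under the additional assumption allowed there (theorem 21).

The idea is to replace a homomorphism by a *principal* one, whose syllables satisfy no unnecessary relations. Free products do not form an equationally Noetherian family, but principal homomorphisms behave as if they did (theorem 11).

The name is borrowed from Lentin's principal solutions of word equations [Len]. That a cancellation scheme in a free product has only boundedly many exceptional syllables is a known principle; forms of it appear in [De], [Di-Lo] and [Ca-Ka]. Our compactness arguments follow Champetier and Guirardel [Ch-Gu]. The passage to $FP_2$ is in the spirit of Dunwoody [Du].

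## §1. The Space of Limit Quotients

Fix a finite set $S$ and let $F=F(S)$. Unless stated otherwise, a *homomorphism* is a homomorphism $h:F\to A*B$, where the groups $A,B$ vary and are part of the data. An element or subgroup of $A*B$ is *elliptic* if it is conjugate into $A$ or $B$. We write $|g|$ for the number of syllables in the normal form of $g$. We use two standard facts, the second of which is Serre's lemma [Ser].

- **(E1)** $g$ is elliptic if and only if $|g^2|\le |g|$.
- **(E2)** $\langle d_1,\dots,d_l\rangle$ is elliptic if and only if all the $d_i$ and all the $d_id_j$ are elliptic.

A *factor map* is a map $\alpha*\beta:A'*B'\to A*B$ induced by $\alpha:A'\to A$ and $\beta:B'\to B$.

**Definition 1.** With $h$ associate the point $(K_h,E_h)\in 2^F\times 2^F$, where $K_h=\ker h$ and $E_h$ is the set of elements with elliptic image. Let $X$ be the closure of the set of these points. It is compact and metrizable.

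A point $L=(K_L,E_L)$ of $X$ is a *limit group over free products*, marked by $S$. We also write $L$ for the group $F/K_L$, and call the images of elements of $E_L$ *elliptic*. For $L,M\in X$ set
$$M\le L \iff K_L\subset K_M \text{ and } E_L\subset E_M,$$
$$M\preceq L \iff M\le L \text{ and } K_M\cap E_L=K_L .$$

This agrees with definition 1 of [Ja-Se], and $\le$ is the order used there. Both relations are closed partial orders. By compactness and Zorn's lemma, every point of a closed set lies below a maximal point of that set. Here and below, "maximal" refers to $\le$.

In topological statements and in the two orders we identify $h$ with its point. So $h\le L$ says that $h$ is a homomorphism of $L$ taking elliptic elements to elliptic elements. The relation $h\preceq L$ says in addition that $h$ kills no non-trivial elliptic element.

The homomorphisms of a group $G=F/K_G$ are those with $K_G\subset K_h$. The points of their closure $X(G)$ are the *limit quotients* of $G$.

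Let $D\le F$ be f.g. By (E2), $D\subset E_h$ if and only if $h(D)$ is elliptic, and the set $\{L: D\subset E_L\}$ is open and closed in $X$.

We call $L$ *terminal* if it is elliptic, or is a free group without non-trivial elliptic elements. A non-terminal $L$ is *decomposable* if it has a non-trivial free decomposition in which every elliptic element is conjugate into a factor. Otherwise it is *indecomposable*.

An indecomposable $L$ has a modular group $\mathrm{Mod}(L)$, defined by its canonical JSJ decomposition ([Ja-Se], theorem 11 and §3). It consists of automorphisms that preserve the set of elliptic elements.

**Definition 2.** Let $t$ be the vertex fixed by $A$ in the Bass–Serre tree of $A*B$, and put $\ell(h)=\max_{s\in S}d(t,h(s)t)$. Let $L$ be indecomposable. A homomorphism $h\le L$ is *shortest* if $\ell(h)\le\ell(\mathrm{ad}_\gamma\circ h\varphi)$ for all $\gamma\in A*B$ and $\varphi\in \mathrm{Mod}(L)$. A *shortening quotient* of $L$ is a limit of shortest homomorphisms.

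The following is all that our proofs take from [Ja-Se].

**Theorem 3 ([Ja-Se]).** *Let $L$ be a limit group over free products.*

1. *There are finitely many f.g. elliptic subgroups of $L$ whose conjugates contain all the elliptic elements.*
2. *$L$ is obtained from finitely many f.p. groups and f.g. elliptic subgroups by finitely many amalgamated products and HNN extensions along f.g. virtually abelian, possibly trivial, subgroups.*
3. *If $L$ is indecomposable, then every shortening quotient $M$ of $L$ satisfies $M<L$.*

Part (1) follows from theorem 18 there, and is recorded in theorem 24(7). Part (2) follows from the embedding of $L$ in a completion (theorem 18(v)). The deduction is given after proposition 17 there; it is written for one particular limit group, but uses only that embedding. Part (3) is lemma 22.

We need f.p. approximations of $L$ with control on the kernel.

**Proposition 4.** *Let $L\in X$, and let $K_0\subset K_L$ be the normal closure of a finite set. There are a finitely normally generated subgroup $K_1$ with $K_0\subset K_1\subset K_L$, and f.g. subgroups $D_1,\dots,D_k\le F$ contained in $E_L$, such that:*

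1. *$K_L$ is normally generated by $K_1$ and the subgroups $K_L\cap D_j$.*
2. *$K_L/K_1$ is a free product of a free group and of subgroups, each of which is conjugate in $F/K_1$ into the image of some $D_j$.*
3. *$E_L$ is the union of the conjugates of the subgroups $D_jK_L$.*

*Proof.* We show by induction that every group $H$ occurring in theorem 3(2) is the direct limit of a sequence of epimorphisms of f.p. groups $H^1\to H^2\to\cdots$ with the following property. Each $H^n$ has finitely many f.g. *marked* subgroups, which map to elliptic subgroups of $L$. The kernel $Q^n$ of $H^n\to H$ is normally generated by its intersections with the marked subgroups. Moreover, $Q^n$ is a free product of a free group and of subgroups conjugate into marked subgroups.

If $H$ is f.p., take $H^n=H$. If $H$ is f.g. and elliptic, impose the first $n$ relators of a presentation of $H$, and mark $H^n$ itself.

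Let $H=H_1*_CH_2$. Since $C$ is f.p., both inclusions of $C$ lift to some stage of the sequences for $H_1$ and $H_2$. Discard the earlier stages and push the lifts forward. They are injective, so we may set $H^n=H_1^n*_CH_2^n$, keeping the marked subgroups of both sides.

The direct limit of these groups is $H$, and $Q^n$ is normally generated by $Q_1^n$ and $Q_2^n$. The group $Q^n$ meets the conjugates of $C$ trivially, and $Q^n\cap H_i^n=Q_i^n$. It therefore acts on the Bass–Serre tree with trivial edge stabilizers, and is a free product of a free group and of conjugates of $Q_1^n$ and $Q_2^n$. This gives the required property. HNN extensions are treated in the same way.

Now lift $F\to L$ to $F\to L^1$. For large $n$ the composition $F\to L^n$ is onto and kills $K_0$. Let $K_1$ be its kernel, and choose f.g. subgroups $D_j$ that map onto the marked subgroups. This gives (1) and (2). For (3), add f.g. subgroups of $F$ that map onto the subgroups in theorem 3(1). $\square$

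**Definition 5.** A *relatively finite system* consists of a finite set $R\subset F$, finitely many f.g. subgroups $D_j\le F$, and arbitrary subsets $N_j\subset D_j$. A *solution* is a homomorphism that kills $R$ and every $N_j$, and maps every $D_j$ to an elliptic subgroup.

**Corollary 6.** *Let $L\in X$, and let the $D_j$ be as in proposition 4.*

1. *The homomorphisms $h\le L$ are the solutions of a relatively finite system.*
2. *$L$ has a neighborhood $O$ such that every $M\in O$ satisfies $D_j\subset E_M$ for all $j$. If in addition $K_M\cap D_j=K_L\cap D_j$ for all $j$, then $M\preceq L$.*

*Proof.* For (1), let $R$ normally generate $K_1$, and put $N_j=K_L\cap D_j$.

For (2), let $O$ be defined by the conditions $R\subset K_M$ and $D_j\subset E_M$ for all $j$. If the intersections with the $D_j$ agree, proposition 4 gives $K_L\subset K_M$ and $E_L\subset E_M$. An element of $K_M\cap E_L$ is conjugate, modulo $K_L$, to an element of some $K_M\cap D_j$. So it lies in $K_L$. $\square$

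The next statement is a variant of theorem 13 of [Ja-Se].

**Corollary 7.** *There is no infinite sequence $L_1\succ L_2\succ\cdots$ in $X$.*

*Proof.* Such a sequence converges to a point $L$, and $L\preceq L_n$ for all $n$. For large $n$ we have $L_n\in O$, so $D_j\subset E_{L_n}$. Hence $K_L\cap D_j=K_{L_n}\cap D_j$. Corollary 6 gives $L_n\preceq L$, so $L_n=L$ for all large $n$, a contradiction. $\square$

## §2. Principal Homomorphisms

Let $h:F\to A*B$. Introduce a separate formal letter for every occurrence of a syllable in the normal forms of the elements $h(s)$, $s\in S$. Let $\mathbf a$ and $\mathbf b$ be the sets of letters that stand for syllables from $A$ and from $B$.

Spelling out the normal forms defines $h^0:F\to F(\mathbf a)*F(\mathbf b)$. Let $I_h$ and $J_h$ be the kernels of the evaluation maps $F(\mathbf a)\to A$ and $F(\mathbf b)\to B$.

**Definition 8.** Given normal subgroups $I\subset I_h$ of $F(\mathbf a)$ and $J\subset J_h$ of $F(\mathbf b)$, the induced homomorphism
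$$h^{I,J}:F\to \big(F(\mathbf a)/I\big)*\big(F(\mathbf b)/J\big)$$
is called a *lift* of $h$.

Let $\mathcal C$ be the class of homomorphisms that kill a given subset of $F$ and make the elements of another given subset elliptic. We call $h\in\mathcal C$ *principal in $\mathcal C$* if $h^{I,J}\in\mathcal C$ only for $(I,J)=(I_h,J_h)$.

A homomorphism is the composition of any of its lifts with a factor map, so it lies below all its lifts. For $(I,J)=(I_h,J_h)$ the factor map is injective, and the lift defines the same point as $h$. The lifts of $h^{I,J}$ are the $h^{I',J'}$ with $I'\subset I$ and $J'\subset J$. A homomorphism that is principal in $\mathcal C$ is principal in every smaller class that contains it.

A lift may have a trivial factor. This is harmless, since replacing that factor by $\mathbb Z$ changes none of the notions we use.

**Lemma 9.**

1. *Every $h\in\mathcal C$ has a lift that is principal in $\mathcal C$.*
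2. *Let $h'\le L$ be a lift of $h$. If $h\preceq L$, then $h'\preceq L$. If $L$ is indecomposable and $h$ is shortest, then $h'$ is shortest.*

*Proof.* For $w\in F$, the number $|h^{I,J}(w)|$ depends only on which of finitely many elements lie in $I$ or in $J$. These elements are the products of subsequences of the letters of $h^0(w)$.

Take a chain of pairs $(I,J)$ whose lifts lie in $\mathcal C$. For each $w$, the lengths of the images of $w$ and $w^2$ at the intersection of the chain agree with those at some member of the chain. By (E1), the intersection also defines a lift in $\mathcal C$. Zorn's lemma gives a minimal pair, which proves (1).

The first assertion of (2) follows from $K_{h'}\subset K_h$. For the second, write $h=\pi h'$ with $\pi$ a factor map. The distance $d(t,gt)$ is twice the number of syllables of $g$ from the second factor. So $\pi$ does not increase it, and $\ell(h')=\ell(h)$. Hence
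$$\ell(\mathrm{ad}_\gamma\circ h'\varphi)\ \ge\ \ell(\mathrm{ad}_{\pi(\gamma)}\circ h\varphi)\ \ge\ \ell(h)=\ell(h').\qquad\square$$

**Definition 10.** A set $Y\subset X$ is *tame* if, for every f.g. subgroup $D\le F$, the set
$$\{K_L\cap D\ :\ L\in Y,\ D\subset E_L\}$$
is finite. A class of homomorphisms is tame if its set of points is tame.

Subsets and finite unions of tame sets are tame. So are closures, because the condition $D\subset E_L$ is open and a finite subset of $2^D$ is closed.

**Theorem 11.** *The principal solutions of a relatively finite system form a tame class.*

*Proof.* Fix the system $(R,D_j,N_j)$, a f.g. subgroup $D\le F$, and free bases of $D$ and of the $D_j$. "Bounded" will mean bounded in terms of these data. Let $h$ be a principal solution with $h(D)$ elliptic.

*Step 1: elliptic subgroups are described by bounded words.* Let $g=h^{I,J}$ be a lift of $h$. Multiplying a normal form on the right by $g(s)^{\pm1}$ cancels some pairs of syllables, and then merges at most one pair. By induction, if $w$ has length $m$, every syllable of $g(w)$ is represented by a word of length at most $m$ in the formal letters.

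Let $D'$ be one of the groups $D,D_j$, and suppose that $g(D')$ is elliptic. Choose a shortest $u$ such that $u^{-1}g(D')u$ lies in a factor. For a basis element $d$, the element $u^{-1}g(d)u$ is either trivial or the middle syllable of $g(d)$.

So there is a homomorphism $\iota'$ from $D'$ to $F(\mathbf a)$ or to $F(\mathbf b)$ that sends the basis to words of bounded length, and such that $g|_{D'}$ is conjugate to the reduction of $\iota'$ modulo $I$ or $J$.

*Step 2: the relations used in cancellation.* Let $\Omega$ consist of $R$ and of the elements $e$ and $e^2$, where $e$ is a basis element of some $D_j$ or a product of two basis elements of the same $D_j$. For $w\in\Omega$ of length $m$, compute the normal form of $h(w)$ one generator at a time, recording each syllable as a word in the formal letters.

Each cancellation takes place between a syllable of the partial product and a single letter, and yields a relation in $I_h$ or $J_h$. A syllable of the partial product is itself a single letter, or the inverse of one, unless it was created by a merge. There are at most $m$ merges. Hence all but at most $m$ of the relations have the form $x^{\pm1}y^{\pm1}$ with $x,y$ letters. Call these *short*. The remaining, *long*, relations have length at most $m$.

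Let $I_1,J_1$ be normally generated by the relations obtained from all $w\in\Omega$, and put $h_1=h^{I_1,J_1}$. The same cancellations are valid for $h_1$, so $|h_1(w)|=|h(w)|$ for $w\in\Omega$. Thus $h_1$ kills $R$. By (E1) and (E2), every $h_1(D_j)$ is elliptic.

*Step 3: presentations of the factors.* Step 1, applied to $h_1$, gives maps $\iota_j$ from $D_j$ to $F(\mathbf a)$ or $F(\mathbf b)$. Since $h$ kills $N_j$, the set $\iota_j(N_j)$ lies in $I_h$ or $J_h$. Add these sets to the normal generators of $I_1$ and $J_1$.

The resulting lift is a solution. As $h$ is principal, the resulting normal subgroups are $I_h$ and $J_h$. So $I_h$ is normally generated by short relations, by a bounded number of long relations of bounded length, and by some of the sets $\iota_j(N_j)$. The same holds for $J_h$.

*Step 4: counting.* Apply step 1 to $D$ and $h^{I_h,J_h}$. By symmetry we may assume that it gives $\iota:D\to F(\mathbf a)$. Then $K_h\cap D=\iota^{-1}(I_h)$.

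The quotient of $F(\mathbf a)$ by the short relations is a free product of copies of $\mathbb Z$ and $\mathbb Z/2$. Every letter becomes the standard generator of one of these copies, or its inverse. Consider the letters of $\mathbf a$ that occur in a long relation, or in the image of a basis element under $\iota$ or some $\iota_j$. Their number is bounded. Let $C$ be the free product of the cyclic factors that contain them.

All the remaining normal generators of $I_h$ lie in $C$. If $\bar C$ is the quotient of $C$ by them, then $\bar C$ is a free factor of $F(\mathbf a)/I_h$. So $K_h\cap D$ is the kernel of $D\to\bar C$.

This kernel is determined by $C$, the long relations, the map $\iota$, and those maps $\iota_j$ that take values in $F(\mathbf a)$. The group $C$ is a free product of boundedly many copies of $\mathbb Z$ and $\mathbb Z/2$. The other data consist of boundedly many words of bounded length in its standard generators. Hence there are only finitely many possibilities. $\square$

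**Proposition 12.** *Let $Y\subset X$ be closed and tame.*

1. *Every $L\in Y$ has a neighborhood in $Y$ all of whose points $M$ satisfy $M\preceq L$.*
2. *$Y$ has finitely many maximal points.*
3. *$Y$ contains no infinite sequence $L_1>L_2>\cdots$.*

*Proof.* Take $O$ and the $D_j$ from corollary 6. On $Y\cap O$, the continuous function $M\mapsto K_M\cap D_j$ has finitely many values, so it is locally constant. This gives (1).

By compactness, finitely many of these neighborhoods cover $Y$. Every maximal point is then one of the corresponding points $L$, which gives (2).

A decreasing sequence converges to a point $L\in Y$ that lies below all its terms. By (1), almost all the terms also lie below $L$, and so are equal to $L$. This gives (3). $\square$

**Theorem 13.** *An indecomposable limit group over free products has finitely many maximal shortening quotients. Every shortening quotient, and in particular every shortest homomorphism, lies below one of them.*

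*Proof.* Let $L$ be the limit group. Let $Y$ be the closure of the shortest homomorphisms that are principal in the class $\{h\le L\}$. It consists of shortening quotients, and it is tame by corollary 6 and theorem 11. Let $M_1,\dots,M_r$ be its maximal points.

By lemma 9, every shortest homomorphism lies below some $M_i$. This is a closed condition, so the same holds for every shortening quotient. $\square$

## §3. Groups of Type $FP_2$

**Proposition 14.** *For a f.g. group $G=F/K_G$ the following are equivalent.*

1. *$G$ has finitely many maximal limit quotients.*
2. *The class of homomorphisms of $G$ is the union of the solution classes of finitely many relatively finite systems.*
3. *The principal homomorphisms of $G$ form a tame class.*

*Proof.* Every homomorphism of $G$ lies below a maximal limit quotient, so (1) implies (2) by corollary 6.

Under (2), a principal homomorphism of $G$ is a principal solution of one of the systems. So (2) implies (3) by theorem 11.

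Under (3), the closure of the principal homomorphisms has finitely many maximal points. As in the proof of theorem 13, they are the maximal limit quotients of $G$. $\square$

Condition (1) does not depend on $S$. The first level of any finite Makanin–Razborov diagram of $G$ is a finite set of limit groups, which are quotients of $G$, such that every homomorphism of $G$ lies below one of them. By corollary 6, the existence of such a diagram implies (2). So the three conditions are necessary for a finite diagram to exist.

**Theorem 15.** *Let $G=P/N$, where $P$ is f.p. and $N$ does not map onto a free group of infinite rank. Then $G$ has finitely many maximal limit quotients over free products. In particular, this holds if $G$ is of type $FP_2$ over a non-zero commutative ring.*

*Proof.* Write $P=F/K_0$ and $N=K_G/K_0$. Let $L\in X(G)$, and apply proposition 4 to $L$ and $K_0$. The group
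$$N'=K_GK_1/K_1$$
is a quotient of $N$ and a subgroup of $K_L/K_1$.

By proposition 4(2) and the Kurosh subgroup theorem, $N'$ is a free product of a free group $F'$ and of subgroups conjugate into the images of the $D_j$. Since $F'$ is a quotient of $N$, it has finite rank. Since $N'$ is normal in $F/K_1$, it is normally generated by a basis of $F'$ and by its intersections with the images of the $D_j$.

Thus $K_GK_1$ is normally generated by a finite set $R$ and the sets $N_j=D_j\cap K_GK_1$. Consider the relatively finite system $(R,D_j,N_j)$. All its solutions are homomorphisms of $G$. Conversely, the conditions $K_1\subset K_M$ and $D_j\subset E_M$ define a neighborhood of $L$, and every homomorphism of $G$ in this neighborhood is a solution.

Finitely many such neighborhoods cover the compact set $X(G)$. So condition (2) of proposition 14 holds.

Now let $G$ be of type $FP_2$ over $\Bbbk\neq0$. Then the relation module $\Bbbk\otimes K_G^{ab}$ is a f.g. $\Bbbk G$-module. Choose finitely many elements of $K_G$ whose classes generate it, and let $K_0$ be their normal closure. Then $N=K_G/K_0$ satisfies $\Bbbk\otimes N^{ab}=0$, so $N$ does not even map onto $\mathbb Z$. $\square$

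The theorem applies, for example, to the groups of type $FP_2$ that are not f.p. constructed by Bestvina and Brady [Be-Br]. It also applies to Leary's uncountable family [Lea], most of whose members are not recursively presented.

## §4. The Canonical Diagram

Let $L$ be indecomposable. Precomposition with $\varphi\in\mathrm{Mod}(L)$ acts on the points $M\le L$. We denote it by $M\mapsto M\varphi$. It fixes $L$ and preserves both orders.

**Definition 16.** A point $M<L$ is a *strict* quotient of $L$ if $M\varphi_n\to L$ for some sequence $\varphi_n\in\mathrm{Mod}(L)$.

In particular, the rigid vertex groups and the edge groups of the JSJ decomposition embed in a strict quotient, since modular automorphisms act on them by conjugation.

With every marked limit group $L$ we shall associate a finite rooted tree $\mathcal D(L)$ of marked limit groups. We shall also define a class $\mathcal R(L)$ of homomorphisms $h\le L$, those that *factor through* $\mathcal D(L)$. The class $\mathcal R(L)$ will be closed under composition with conjugations and factor maps, and will satisfy:

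$(*)$ *$L$ has a neighborhood in which every homomorphism $h\preceq L$ belongs to $\mathcal R(L)$.*

Property $(*)$ concerns only generic homomorphisms. The next lemma collects the others without making any choice.

**Lemma 17.** *Let $\mathcal H$ be a tame class of homomorphisms. Suppose that $\mathcal R(M)$ is defined and satisfies $(*)$ for every $M$ in the closure of $\mathcal H$. Put $\mathcal H_0=\mathcal H$, let $\mathcal M_k$ be the set of maximal points of the closure of $\mathcal H_k$, and put*
$$\mathcal H_{k+1}=\mathcal H_k\setminus\bigcup_{M\in\mathcal M_k}\mathcal R(M).$$
*Then $\mathcal M(\mathcal H)=\bigcup_k\mathcal M_k$ is finite, and every $h\in\mathcal H$ belongs to $\mathcal R(M)$ for some $M\in\mathcal M(\mathcal H)$.*

*Proof.* Each $\mathcal M_k$ is finite by proposition 12(2). Let $M\in\mathcal M_k$. By proposition 12(1) and $(*)$, all members of $\mathcal H_k$ close enough to $M$ belong to $\mathcal R(M)$. So $M$ is not in the closure of $\mathcal H_{k+1}$.

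Hence every point of $\mathcal M_{k+1}$ lies strictly below a point of $\mathcal M_k$. If no $\mathcal M_k$ were empty, König's lemma would give an infinite decreasing sequence, contrary to proposition 12(3). So some $\mathcal H_k$ is empty. $\square$

**Proposition 18.** *The trees $\mathcal D(L)$ and the classes $\mathcal R(L)$ can be defined for all marked limit groups, without any choices, so that $(*)$ holds.*

*Proof.* Say that $L'$ precedes $L$ if its rank (minimal number of generators) is smaller, or if $L'\prec L$ in the same space $X$. In the second case the rank does not increase. By corollary 7 this relation is well founded, and we use induction on it. In every case below, closure of $\mathcal R(L)$ under conjugations and factor maps is immediate from the definition and the inductive hypothesis.

*Terminal $L$.* The tree is a single vertex, and $\mathcal R(L)$ consists of all $h\le L$.

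*Decomposable $L$.* Let $L=U_1*\cdots*U_m*F_r$ be the Grushko decomposition relative to the elliptic elements. The conjugacy classes of the $U_i$ are determined by $L$ (see [Gu-Le]). Each $U_i$, with the elliptic elements it inherits, is a limit group. By Grushko's theorem its rank is smaller than that of $L$.

For each $i$, take the smallest ball in $L$, with respect to $S$, whose intersection with some conjugate of $U_i$ generates that conjugate. There are finitely many such conjugates $U$. Each of them, marked by its intersection with the ball, is a child of $L$, and carries the tree $\mathcal D(U)$.

Let $\mathcal R(L)$ consist of those $h\le L$ such that, for every $i$, we have $h|_U\in\mathcal R(U)$ for some child $U$ conjugate to $U_i$. If $h_n\preceq L$ and $h_n\to L$, then $h_n|_U\preceq U$ and $h_n|_U\to U$. So $(*)$ for the children implies $(*)$ for $L$.

*Indecomposable $L$.* Let $\mathcal H_L$ be the class of shortest homomorphisms $h\preceq L$ that are principal in $\{h\le L\}$. It is tame by corollary 6 and theorem 11. Every point $M$ of its closure satisfies $M\preceq L$, and $M\ne L$ by theorem 3(3). So $M$ precedes $L$, and lemma 17 applies.

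The children of $L$ are those $M\in\mathcal M(\mathcal H_L)$ that are strict quotients of $L$. Each carries the tree $\mathcal D(M)$. Put
$$\mathcal R(L)=\{g\varphi\ :\ \varphi\in\mathrm{Mod}(L),\ g\in\mathcal R(M)\text{ for some child } M\}.$$

Suppose that $(*)$ fails. Then there are homomorphisms $h_n\preceq L$ outside $\mathcal R(L)$ with $h_n\to L$. Choose $\gamma_n$ and $\varphi_n\in\mathrm{Mod}(L)$ so that $\mathrm{ad}_{\gamma_n}\circ h_n\varphi_n$ is shortest. Let $g_n$ be a lift of it that is principal in $\{h\le L\}$. By lemma 9, $g_n\in\mathcal H_L$.

By lemma 17 we may pass to a subsequence along which $g_n\in\mathcal R(M)$ for a fixed $M\in\mathcal M(\mathcal H_L)$. Then $h_n\varphi_n\in\mathcal R(M)$ as well. In particular
$$h_n\ \le\ M\varphi_n^{-1}\ \le\ L .$$
Since $h_n\to L$, this forces $M\varphi_n^{-1}\to L$. So $M$ is strict, and is a child of $L$. Therefore $h_n\in\mathcal R(L)$, a contradiction. $\square$

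Let $G=F/K_G$ have finitely many maximal limit quotients, and let $\mathcal H_G$ be the class of its principal homomorphisms. This class is tame by proposition 14. The *canonical diagram* $\mathcal D(G,S)$ has $G$ as its root. The children of the root are the points $M\in\mathcal M(\mathcal H_G)$, and each carries the tree $\mathcal D(M)$.

**Theorem 19.** *Let $G$ be a f.g. group with finitely many maximal limit quotients over free products, for example a group of type $FP_2$. Let $S$ be a finite generating set.*

1. *$\mathcal D(G,S)$ is finite, and is determined by the pair $(G,S)$.*
2. *The children of the root are limit quotients of $G$, and include all the maximal ones. The children of a decomposable vertex are its relative Grushko factors. The children of an indecomposable vertex $L$ are strict shortening quotients, in which the elliptic subgroups of $L$ embed. Every leaf is elliptic or free.*
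3. *For all groups $A$ and $B$, the homomorphisms $G\to A*B$ are exactly the maps obtained as follows. Pass to a child of the root. At an indecomposable vertex, apply a modular automorphism and pass to a child. At a decomposable vertex, continue with all the factors in parallel and map the free part arbitrarily. Map each elliptic leaf into a conjugate of $A$ or $B$, and each non-elliptic free leaf arbitrarily.*

*Proof.* Part (1) follows from lemma 17 and proposition 18.

For (2), the proof of proposition 14 shows that the set $\mathcal M_0$ for $\mathcal H_G$ is the set of maximal limit quotients. Only the assertion about leaves still needs an argument. By proposition 12(1), each point $L$ of a set $\mathcal M(\mathcal H)$ is a limit of homomorphisms $h\preceq L$. This property passes to free factors, so it holds at every vertex other than the root. By $(*)$, the class $\mathcal R(L)$ is then non-empty. Hence an indecomposable vertex has a child. A decomposable vertex has one by construction.

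For (3), the maps described are the members of the classes $\mathcal R(M)$ with $M\in\mathcal M(\mathcal H_G)$. They are homomorphisms of $G$. Conversely, by lemma 9 a homomorphism of $G$ is the composition of a principal one with a factor map. The principal one belongs to some $\mathcal R(M)$ by lemma 17, and $\mathcal R(M)$ is closed under factor maps. $\square$

## §5. Ascending Chains of Homomorphisms

For homomorphisms of a f.g. group $G$ into free products, [Ja-Se] write $h<h'$ if $h\le h'$ and the kernels are different. They conjecture that every chain $h_1<h_2<\cdots$ has an upper bound which is again a homomorphism into a free product. They add that one may assume that the $h_m$ do not factor through an epimorphism onto a group $M*F'$ with $F'$ a non-trivial free group.

We give a counterexample. Let
$$G=\langle x_1,\dots,x_6\mid x_1^2,\dots,x_6^2,\ x_1x_2x_3x_4x_5x_6\rangle .$$
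This is a cocompact Fuchsian group, so it is one-ended. Its abelianization is finite, so it has no quotient $M*F'$ as above.

Let $W=\langle p,q\mid p^2,q^2\rangle*\langle r\mid r^2\rangle$, and put $z=pq$. Let $\pi_n:W\to W_n$ be the quotient by the relation $z^n=1$. Thus $W_n$ is the free product of the dihedral group of order $2n$ and $\mathbb Z/2$. Define an epimorphism $\rho:G\to W$ by
$$(x_1,\dots,x_6)\mapsto(r,p,p,q,q,r).$$

**Lemma 20.** *For every $n\ge1$ and every $g\ne1$ in $G$, there is $\psi\in\mathrm{Aut}(G)$ with $\pi_n\rho\psi=\pi_n\rho$ and $\rho\psi(g)\ne1$.*

*Proof.* Let $\sigma$ be the automorphism $x_3\mapsto x_3x_4x_3$, $x_4\mapsto x_3$ that fixes the other generators. The homomorphism $\theta=\rho\sigma^n$ is given by
$$(x_1,\dots,x_6)\mapsto(r,\ p,\ z^np,\ z^nq,\ q,\ r).$$
Hence $\pi_n\theta=\pi_n\rho$.

Put $c=x_1x_2x_3$. Then $G=U*_{\langle c\rangle}V$, where $U=\langle x_1,x_2,x_3\rangle$ and $V=\langle x_4,x_5,x_6\rangle$ are free products of three groups of order 2. Each of the pairs $p,z^np$ and $z^nq,q$ consists of two involutions whose product has infinite order. So $\theta$ is injective on $U$ and on $V$.

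Let $\tau$ be the Dehn twist that fixes $U$ and conjugates $V$ by $c$. We have $w:=\theta(c)=rz^{-n}$, and $\pi_n(w)=r$ has order 2. Therefore $\pi_n\theta\tau^{j}=\pi_n\rho$ for every even $j$. It remains to show that $\theta\tau^j(g)\neq1$ for large $j$, since we may then take $\psi=\sigma^n\tau^j$. This is Baumslag's argument [Ba].

The element $w$ translates by 2 along its axis in the Bass–Serre tree of $W$. It is not conjugate to $w^{-1}=z^nr$, because the syllables $z^n$ and $z^{-n}$ are different. As edge stabilizers are trivial, the stabilizer of the axis is $\langle w\rangle$. For the same reason, if $a\notin\langle w\rangle$, the axis has bounded intersection with its translate by $a$.

If $g\in U\cup V$, the claim follows from the injectivity of $\theta$ on $U$ and $V$. Otherwise, write $g$ as an alternating product of elements of $U\setminus\langle c\rangle$ and $V\setminus\langle c\rangle$. Then
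$$\theta\tau^j(g)=a_0w^{j}a_1w^{-j}a_2\cdots w^{-j}a_k,$$
where $k\geq2$, the $a_i$ do not depend on $j$, and $a_1,\dots,a_{k-1}\notin\langle w\rangle$.

In the tree, this word traces $k$ segments of length $2j$, joined by paths of bounded length, and consecutive segments have bounded overlap. So for large $j$ it moves the base point, and is non-trivial. $\square$

**Theorem 21.** *There is a chain of epimorphisms $h_1<h_2<\cdots$ from $G$ onto free products of two non-trivial finite groups that has no upper bound among the homomorphisms of $G$ into free products.*

*Proof.* Enumerate the non-trivial elements of $G$ as $g_1,g_2,\dots$. We construct $h_m=\pi_{n_m}\rho\varphi_m$ with $\varphi_m\in\mathrm{Aut}(G)$, starting from $n_1=2$ and $\varphi_1=\mathrm{id}$.

Given $n_m$ and $\varphi_m$, apply lemma 20 to $n_m$ and $\varphi_m(g_m)$, and put $\varphi_{m+1}=\psi\varphi_m$. Choose a proper multiple $n_{m+1}$ of $n_m$ so large that $\pi_{n_{m+1}}$ kills no syllable of $\rho\varphi_{m+1}(g_m)$. Then $h_{m+1}(g_m)\ne1$.

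The composition of $h_{m+1}$ with the non-injective factor map $W_{n_{m+1}}\to W_{n_m}$ is $\pi_{n_m}\rho\psi\varphi_m=h_m$. Hence $h_m<h_{m+1}$.

Suppose that $h$ is an upper bound. The kernels of the $h_m$ intersect trivially, so $h$ is injective. Since $G$ is one-ended, the Kurosh subgroup theorem shows that $h(G)$ is elliptic. But then $h_1(G)=W_2$ would consist of elliptic elements, which is false. $\square$

The conjecture was meant to provide maximal homomorphisms by Zorn's lemma. Lemma 9 is the substitute that suffices for a canonical diagram: maximal elements do exist among the lifts of a given homomorphism.

We leave two questions open. First, theorem 21 rules out the use of Zorn's lemma, but does not decide whether every homomorphism lies below a maximal one. Second, our diagram is built from strict quotients. We do not know whether the tree obtained by iterating theorem 13 with all maximal shortening quotients, strict or not, is always finite.

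## References

[Ba] G. Baumslag, *On generalised free products*, Math. Z. 78 (1962), 423–438.

[Be] G. Berk, *Canonicality of Makanin–Razborov diagrams – counterexample*, Ann. Inst. Fourier 70 (2020), 2027–2047.

[Be-Br] M. Bestvina and N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997), 445–470.

[Ca-Ka] M. Casals-Ruiz and I. Kazachkov, *On systems of equations over free products of groups*, arXiv:0903.2096.

[Ch-Gu] C. Champetier and V. Guirardel, *Limit groups as limits of free groups*, Israel J. Math. 146 (2005), 1–75.

[De] T. Delzant, *Décomposition d'un groupe en produit libre ou somme amalgamée*, J. Reine Angew. Math. 470 (1996), 153–180.

[Di-Lo] V. Diekert and M. Lohrey, *Word equations over graph products*, Internat. J. Algebra Comput. 18 (2008), 493–533.

[Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985), 449–457.

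[Gr-Hu] D. Groves and M. Hull, *Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families*, arXiv:1704.03491.

[Gu-Le] V. Guirardel and G. Levitt, *JSJ decompositions of groups*, Astérisque 395 (2017).

[Ja-Se] E. Jaligot and Z. Sela, *Makanin–Razborov diagrams over free products*, Illinois J. Math. 54 (2010), 19–68. Statement numbers follow arXiv:0902.2493.

[Kh-My] O. Kharlampovich and A. Myasnikov, *Irreducible affine varieties over a free group II*, J. Algebra 200 (1998), 517–570.

[Lea] I. J. Leary, *Uncountably many groups of type FP*, arXiv:1512.06609.

[Len] A. Lentin, *Équations dans les monoïdes libres*, Gauthier-Villars, 1972.

[Ma] G. S. Makanin, *Equations in a free group*, Math. USSR Izv. 21 (1983), 483–546.

[Ra] A. A. Razborov, *On systems of equations in a free group*, Math. USSR Izv. 25 (1985), 115–162.

[Se1] Z. Sela, *Diophantine geometry over groups I: Makanin–Razborov diagrams*, Publ. Math. IHÉS 93 (2001), 31–105.

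[Se2] Z. Sela, *Diophantine geometry over groups X: The elementary theory of free products of groups*, arXiv:1012.0044.

[Ser] J.-P. Serre, *Trees*, Springer, 1980.
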